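\documentclass[aps,prd,nofootinbib,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\mub}{\mu\mathrm{b}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\miss}{{\rm miss}}
\newcommand{\E}[1]{\times10^{#1}}

\begin{document}

\title{Beyond braking protons at the EIC: invisible meson decays down to the neutrino floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reach of the Electron-Ion Collider~(EIC) for invisible meson decays. The recently proposed search needs a reconstructed electron and a proton that has lost at least $10\%$ of its energy. We show that visible final states can be forced into the detector without either requirement, and we add the dominant source of neutral pions, the $\Delta(1232)$. For the beams, luminosity and idealized detector that define the best existing projection, the sensitivity improves about sevenfold for $\pi^0$ and $\phi$, to branching fractions of $2\E{-11}$ and $5\E{-10}$. It improves twofold for $\rho^0$ and $\omega$, to $2\E{-11}$ and $2\E{-10}$. The sample then contains about three Standard Model $J/\psi\to\nu\bar\nu$ decays. With the detector as planned, the $\phi$ yield grows by a factor of about six, and a proton-only search at the lowest beam energies raises the $\eta$ and $\eta'$ yields about twentyfold. After veto leakage is included, the gains in these three channels are factors of two to four. The reach for invisibly decaying axion-like particles also improves.
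\end{abstract}
\maketitle

\textbf{Introduction.}
The Electron-Ion Collider~(EIC)~\cite{YR} will produce neutral mesons $X$ in large numbers through
\begin{align}
 e+p\to e'+p'+X\,. \label{eq:process}
\end{align}
Light mesons almost never decay invisibly in the Standard Model~(SM), so such decays would signal a dark sector coupled to quarks or gluons. Direct searches bound the invisible branching fraction at $4.4\E{-9}$ for $\pi^0$~\cite{NA62}, and between $2\E{-5}$ and $2\E{-4}$ for $\eta$, $\eta'$, $\omega$ and $\phi$~\cite{BESeta,NA64h,BESV}. Reinterpretations of NA64 electron data strengthen some of these bounds~\cite{STZ,Gninenko}. Large improvements are projected for LDMX~\cite{STZ,KS} and for the Super $\tau$-Charm Facility~(STCF)~\cite{STCF}.

The strongest projections we know of are those of Balkin \emph{et al.}~\cite{MPE}, who introduced the missing-proton-energy~(MPE) search at the EIC. They reconstruct $e'$ and $p'$, require the proton to lose $10$--$50\%$ of its energy, and veto all other activity. Their Optimal benchmark reaches branching fractions between $4\E{-11}$ and $4\E{-9}$. Their Baseline benchmark, which uses the planned detector, is weaker by one to two orders of magnitude.

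In this work we use three classes of events that this analysis leaves out.
\emph{First}, most neutral pions in Eq.~\eqref{eq:process} come from baryon resonances, which lie outside the range of its production model~\cite{Companion}.
\emph{Second}, most vector mesons are produced diffractively, with a proton that is deflected but hardly slowed.
\emph{Third}, about nine electrons in ten stay in the beam pipe, and the planned detector can use part of these events without seeing them.

Several ingredients are known. Untagged photoproduction and leading-proton tagging were standard at HERA~\cite{HERA}. Diffractive photoproduction was proposed as a source of invisibly decaying mesons at fixed-target experiments in Ref.~\cite{STZ}. Missing-electron-energy searches at the EIC address bosons emitted by the electron~\cite{DL,MK}. Our contribution is to construct the selections for the three classes and to compute their yields and backgrounds.

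The results are collected in Tbl.~\ref{tab:results}. They are analytic estimates, and we have run no simulation. The Supplemental Material~(SuM) contains the inputs and derivations.

\textbf{Detector description.}
We adopt the detector model and the luminosity, $\mathcal L=100\,\fb^{-1}$, of Ref.~\cite{MPE}. The central detector covers $|\eta|<4$. Within it, a photon or electron is missed with probability $2\E{-3}$, a charged hadron with $5\E{-3}$, and a muon with $5\E{-2}$. Forward protons are accepted for $\eta_{p'}>4.5$, with a momentum resolution of $3\%$. Inside their acceptance, $e'$ and $p'$ are reconstructed with unit efficiency.

The \emph{Baseline} setup has $(E_p,E_e)=(100,10)\,\GeV$ and reconstructs electrons only in the central detector. The \emph{Optimal} setup has $(41,5)\,\GeV$, reconstructs every electron, and has a perfect veto. It is an idealization that measures the ultimate reach of the machine.

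We need one further property of the planned detector. Its Roman pots accept protons with up to $95\%$ of the beam energy, and faster protons down to $p_{T,p'}\simeq0.2\,\GeV$~\cite{DVCS}. Both limits depend on the beam optics, and we use these nominal values.

\textbf{Containment and proposed selections.}
A veto works only if something enters the detector. Let $E_\miss$ and $p_T^\miss$ be the total energy and transverse momentum of all unreconstructed particles. We require
\begin{align}
 p_T^\miss>s_0\,E_\miss\,,\qquad s_0\equiv\frac{1}{\cosh4}=0.0366\,.
 \label{eq:contain}
\end{align}
Then \emph{at least one unreconstructed particle has $|\eta|<4$}. Indeed, a particle with $|\eta|\ge4$ has $p_T=|\mathbf p|/\cosh\eta\le s_0E$. If all of them did, the triangle inequality would give $p_T^\miss\le\sum_ip_{T,i}\le s_0E_\miss$.

This is the argument behind the veto angle in single-photon searches at $e^+e^-$ colliders~\cite{ASP}. For one relativistic particle, it reduces to the cut $|\eta_X|<4$ of Ref.~\cite{MPE}. However, it does not need the proton to lose energy, and it remains valid when the electron is among the unreconstructed particles.

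Define $\xi=1-E_{p'}/E_p$ and $y=1-E_{e'}/E_e$. If the electron is seen, $E_\miss=\xi E_p+yE_e$. If it is not, Eq.~\eqref{eq:contain} becomes a cut on the proton alone,
\begin{align}
 p_{T,p'}>s_0\,(E_e+\xi E_p)=(0.183+1.50\,\xi)\,\GeV\,,
 \label{eq:ponly}
\end{align}
where the numbers refer to $(41,5)\,\GeV$. Tbl.~\ref{tab:selection} defines our three selections.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Selection & $e'$ & $\xi$ & Further cuts\\ \hline\hline
MPE~\cite{MPE} & seen & $0.1$--$0.5$ & --\\ \hline
Resonance & seen & $0.05$--$0.5$ & --\\ \hline
Diffractive & seen & $<0.1$ & $p_{T,p'},\,p_T^\miss>0.2\,\GeV$\\ \hline
Proton-only & unseen & $0.1$--$0.5$ & --\\ \hline
\end{tabular}
\caption{Event selections. Each also requires $\eta_{p'}>4.5$, Eq.~\eqref{eq:contain}, and no other activity. The Diffractive and MPE samples are disjoint, so their yields add. The Resonance sample contains the MPE sample and is used on its own. In the Baseline setup, the Diffractive selection also requires $y<0.2$.}
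\label{tab:selection}
\end{table}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\pi^0$ & $\eta$ & $\eta'$ & $\rho^0$ & $\omega$ & $\phi$\\ \hline\hline
\multicolumn{7}{|c|}{Optimal setup}\\ \hline
MPE~\cite{MPE} & $1.6\E{-10}$ & $9.7\E{-10}$ & $3.7\E{-9}$ & $4.4\E{-11}$ & $3.7\E{-10}$ & $3.5\E{-9}$\\
\textbf{Resonance} & $2.4\E{-11}$ & -- & -- & -- & -- & --\\
\textbf{MPE + Diffractive} & -- & -- & -- & $1.9\E{-11}$ & $1.8\E{-10}$ & $5.3\E{-10}$\\ \hline
\multicolumn{7}{|c|}{Planned detector, perfect veto}\\ \hline
MPE~\cite{MPE}, $(100,10)$ & $1.8\E{-8}$ & $8.8\E{-8}$ & $2.5\E{-7}$ & $1.9\E{-9}$ & $9.7\E{-9}$ & $3.6\E{-8}$\\
\textbf{MPE + Diffractive}, $(100,10)$ & -- & -- & -- & $4.3\E{-10}$ & $3.5\E{-9}$ & $6.3\E{-9}$\\
\textbf{Proton-only}, $(41,5)$ & $6.3\E{-10}$ & $3.9\E{-9}$ & $1.5\E{-8}$ & $1.8\E{-10}$ & $1.5\E{-9}$ & $1.4\E{-8}$\\ \hline
\multicolumn{7}{|c|}{Planned detector, veto leakage included}\\ \hline
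MPE~\cite{MPE}, $(100,10)$ & $3.5\E{-6}$ & $1.8\E{-5}$ & $5.0\E{-5}$ & $3.8\E{-7}$ & $1.9\E{-6}$ & $7.1\E{-6}$\\
\textbf{MPE + Diffractive}, $(100,10)$ & -- & -- & -- & $2.5\E{-7}$ & $1.7\E{-6}$ & $3.9\E{-6}$\\
\textbf{Proton-only}, $(41,5)$ & $7.3\E{-7}$ & $4.5\E{-6}$ & $1.7\E{-5}$ & $2.0\E{-7}$ & $1.7\E{-6}$ & $1.6\E{-5}$\\ \hline
\multicolumn{7}{|c|}{Other facilities ($90\%$ CL)}\\ \hline
LDMX, zero background~\cite{STZ,KS} & -- & $2.3\E{-8}$ & $3.2\E{-8}$ & $8\E{-11}$ & $8\E{-10}$ & $5\E{-9}$\\
STCF, with background~\cite{STCF} & -- & $1.8\E{-7}$ & $4.1\E{-7}$ & -- & $3.7\E{-7}$ & $8.9\E{-7}$\\ \hline
\end{tabular}
\caption{Projected sensitivity to invisible branching fractions. Rows with bold labels are new, and $(E_p,E_e)$ is in GeV. All EIC rows assume $100\,\fb^{-1}$. The MPE rows are recomputed from the cross sections and backgrounds of Ref.~\cite{MPE}. We estimate the uncertainty of our yields at about $30\%$ and show a second digit only so that the entries can be checked.}
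\label{tab:results}
\end{table*}

\textbf{The pseudoscalar case.}
A pion from $\gamma p\to\Delta^+\to p\pi^0$ has a transverse momentum of only about $0.2\,\GeV$. At $E_p=41\,\GeV$, however, a pion emitted against the proton direction is slow enough to satisfy Eq.~\eqref{eq:contain}. About one fifth of the decays at the resonance peak are accepted. Integrating over $\gamma p$ masses up to $1.68\,\GeV$, we find for the Optimal setup
\begin{align}
 \sigma_{\pi^0}\simeq
 \begin{cases}
 8.8\E{8}\,\fb\,, & \xi>0.1\,,\\
 1.5\E{9}\,\fb\,, & \xi>0.05\,.
 \end{cases}
 \label{eq:pi0}
\end{align}
Ref.~\cite{MPE} obtained $1.9\E{8}\,\fb$ and cautioned that its model is less reliable at low mass. The first line shows that a factor of $4.6$ is available with no change to its selection.

The $\eta$ does not benefit in the same way, because the products of $N(1535)\to p\eta$ stay too close to the beam. Its gain comes from the Proton-only selection. Between $25\%$ and $53\%$ of the Optimal MPE events have an electron in the beam pipe and pass Eq.~\eqref{eq:ponly}, depending on the shape of the cross section. For every meson we take the lower value,
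\begin{align}
 \sigma_{\text{proton-only}}\simeq\tfrac14\,\sigma_{\rm MPE}^{\rm Optimal}\,.
 \label{eq:quarter}
\end{align}
This gives $4.8\E{7}$, $7.8\E{6}$ and $2.1\E{6}\,\fb$ for $\pi^0$, $\eta$ and $\eta'$. These are $28$, $23$ and $17$ times the Baseline values, and they need no far-backward electron detector. Part of the gain is due to the lower beam energies.

\textbf{The vector case.}
Vector-meson photoproduction is nearly independent of energy, and the photon spectrum is close to $dy/y$. Since $\xi\propto1/y$, the events are spread almost evenly in $\ln\xi$. Most of them therefore lie below the MPE window. Using measured photoproduction cross sections, the Diffractive selection gives
\begin{align}
 (\sigma_\rho,\sigma_\omega,\sigma_\phi)\simeq
 \begin{cases}
 (120,\,12,\,5.9)\E{7}\,\fb\,, & \text{Optimal},\\
 (54,\,5.4,\,3.9)\E{6}\,\fb\,, & \text{Baseline}.
 \end{cases}
 \label{eq:vector}
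\end{align}
The MPE values are $(68,8.1,0.85)\E{7}\,\fb$ and $(16,3.1,0.84)\E{6}\,\fb$, respectively. The $\phi$ gains most because its production has no low-energy enhancement. Its yield grows by a factor of $7.9$ in the Optimal setup and $5.6$ in the Baseline setup, with unchanged beams in both cases.

\textbf{Backgrounds.}
Neutrino final states are negligible in the MPE window, but not in the enlarged sample. In the Optimal setup, the Diffractive selection contains about $10^8$ $J/\psi$ mesons, and $\BR(J/\psi\to\nu\bar\nu)=2.7\E{-8}$ in the SM~\cite{CLN}. Including smaller sources, we expect
\begin{align}
 N_{\nu\bar\nu}\simeq3.3 \label{eq:floor}
\end{align}
irreducible events. An ideal EIC thus reaches the neutrino floor for meson decays anticipated in Ref.~\cite{STZ}.

With the planned detector, the background comes from visible particles that the veto misses. It is dominated by single photons and by $\rho^0\to\pi^+\pi^-$. We find
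\begin{align}
 N_{\rm bg}\simeq
 \begin{cases}
 8\E{5}\,, & \text{Diffractive (Baseline)},\\
 3\E{6}\,, & \text{Proton-only}.
 \end{cases}
 \label{eq:leak}
\end{align}
We assume here that the inefficiencies of Ref.~\cite{MPE} carry over to our samples. Our particles are softer, but they are typically farther from the detector edge, which drives the losses found there. As in that work, machine-induced and accidental backgrounds are not included.

\textbf{Projected reach.}
We follow the statistical prescription of Ref.~\cite{MPE} and require $\max(3,2\sqrt{N_{\rm bg}})$ signal events. In the Optimal setup, Eq.~\eqref{eq:floor} raises this number to $3.6$. Even with this penalty, the $\pi^0$ and $\phi$ sensitivities improve by a factor of about $7$, and those for $\rho^0$ and $\omega$ by a factor of about $2$. To our knowledge, these are the strongest projections for the four mesons at any facility. We do not improve the Optimal reach for $\eta$ and $\eta'$.

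With the planned detector and a perfect veto, the Proton-only search reaches $4\E{-9}$ for $\eta$ and $1.5\E{-8}$ for $\eta'$. Both values are below the zero-background LDMX projections. It also passes the present $\pi^0$ bound, which the Baseline MPE search does not.

With leakage included, the gains are smaller: about $4$ for $\eta$, $3$ for $\eta'$, $2$ for $\rho^0$ and $\phi$, and almost none for $\omega$. In this scenario the STCF projections remain stronger. These entries also treat the error on the background as purely statistical, which requires knowing the leakage at the per-mille level or better.

Finally, consider the gluon-coupled axion-like particle~(ALP) of Ref.~\cite{MPE}, with mass $m_a$, decay constant $f_a$ and unit coupling to a light dark fermion. It induces invisible $\pi^0$, $\eta$ and $\eta'$ decays. At $m_a=0.3\,\GeV$, the Optimal reach doubles to $f_a\simeq1.5\E{6}\,\GeV$. At $m_a=1.5\,\GeV$ it grows by $25\%$. With the planned detector and a perfect veto, it grows by a factor of $5$ at both masses.

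\textbf{Outlook.}
The missing transverse momentum, compared with the missing energy, decides whether an event can be vetoed. Selecting on this condition, and including resonance production, enlarges the usable meson samples at the EIC until SM neutrinos appear in them.

Two practical limits remain. The idealized projections need a veto many orders of magnitude better than the one simulated so far, and larger samples tighten this demand. In addition, the design luminosity at $(41,5)\,\GeV$ is about ten times lower than at $(100,10)\,\GeV$~\cite{YR}. Collecting $100\,\fb^{-1}$ there takes correspondingly longer, both for the Optimal setup and for the Proton-only search. The Baseline Diffractive sample has no such cost, since it is recorded together with the MPE sample. The most useful next steps are detector studies of single-photon losses and of isolated beam-induced protons.

\clearpage
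\appendix
\onecolumngrid
\section*{Supplemental material}
\setcounter{table}{0}
\renewcommand{\thetable}{S\arabic{table}}

Sec.~\ref{app:signal} derives the signal cross sections, Eqs.~\eqref{eq:pi0}--\eqref{eq:vector}. Sec.~\ref{app:bg} estimates the backgrounds, Eqs.~\eqref{eq:floor} and~\eqref{eq:leak}. Sec.~\ref{app:alp} treats the ALP. Energies are in GeV where no unit is shown, and $1\,\mub=10^9\,\fb$.

\section{Signal cross sections}
\label{app:signal}

\subsection{Kinematics and photon flux}

Let $m$ and $M$ be the proton and meson masses, $W$ the $\gamma p$ mass, $\nu=W^2-m^2$, and $\tau=-(p_p-p_{p'})^2$. A quasi-real photon has momentum $q=yp_e$, so $\nu=ys$ with $s=4E_eE_p$. The meson carries the proton's lost light-cone momentum, so $q\cdot p_X=\xi\,q\cdot p_p$, up to corrections of order $m^2/E_p^2$. Evaluating $\tau$ at the meson vertex and at the proton vertex gives
\begin{align}
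 \xi=\frac{M^2+\tau}{\nu}\,,\qquad
 \tau=\frac{p_{T,p'}^2+\xi^2m^2}{1-\xi}\,.
 \label{eq:kin}
\end{align}
At fixed $\tau$, therefore, $|d\xi/\xi|=|d\nu/\nu|=|dy/y|$.

For photon virtualities $Q^2<Q_1^2$, the equivalent-photon approximation~\cite{Budnev} gives
\begin{align}
 d\sigma=\frac{\alpha}{\pi}\frac{dy}{y}\,\Lambda(y)\,d\sigma_{\gamma p}\,,\qquad
 \Lambda(y)=\Big(1-y+\frac{y^2}{2}\Big)\ln\frac{Q_1^2(1-y)}{m_e^2y^2}-(1-y)\,,
 \label{eq:epa}
\end{align}
with $\alpha/\pi=2.32\E{-3}$. Ref.~\cite{Companion} found that this approximation agrees closely with the full $2\to3$ calculation for total rates in the near-real regime.

For vector mesons we describe finite $Q^2$ by the vector-dominance factor $(1+Q^2/M^2)^{-2}$~\cite{Bauer}. Virtualities above $Q_c^2$ then contribute
\begin{align}
 \Lambda_c=\int_{Q_c^2}^\infty\frac{dQ^2}{Q^2}\Big(1+\frac{Q^2}{M^2}\Big)^{-2}
 =\ln\Big(1+\frac{M^2}{Q_c^2}\Big)-\frac{M^2}{M^2+Q_c^2}
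 \label{eq:Lc}
\end{align}
to the logarithm. Including all virtualities amounts to setting $\ln Q_1^2=\ln M^2-1$ in Eq.~\eqref{eq:epa}.

\subsection{Resonance selection}

\textbf{Acceptance.}
In the $\gamma p$ rest frame, let the pion have energy $E_*=(\nu+M^2)/2W$, momentum $p_*=\beta E_*$, and angle $\theta$ to the photon. Then
\begin{align}
 p_T^\miss=p_*\sin\theta\,,\qquad \xi=\frac{E_*-p_*\cos\theta}{W}\,.
\end{align}
Here $yE_e\lesssim0.01\,\GeV$ is negligible, so Eq.~\eqref{eq:contain} reads $p_T^\miss>\kappa\xi$, with $\kappa=s_0E_p=1.50\,\GeV$. Setting $\tan\psi=\kappa/W$, this becomes
\begin{align}
 \sin(\theta+\psi)>\frac{\sin\psi}{\beta}\equiv\sin\chi\,.
\end{align}
Solutions exist for $\beta>\sin\psi$. This means $W>1.17\,\GeV$ for the pion and $W\gtrsim1.76\,\GeV$ for the $\eta$, which excludes the $N(1535)$. After the cut $\xi>\xi_{\min}$, the accepted range is $c_-<\cos\theta<c_+$, where
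\begin{align}
 c_-=-\cos(\chi+\psi)\,,\qquad
 c_+=\min\Big[\cos(\chi-\psi),\ \frac{E_*-\xi_{\min}W}{p_*}\Big]\,.
\end{align}
For $W<1.68\,\GeV$, these events also satisfy $\xi<0.5$ and $\eta_{p'}>4.5$. Magnetic-dipole excitation of the $\Delta$ gives the angular distribution $(5-3\cos^2\theta)/8$. The acceptance is thus
\begin{align}
 A(W)=\tfrac18\big[5c-c^3\big]_{c_-}^{c_+}\,.
\end{align}

\textbf{Cross section.}
The peak cross section of a spin-$3/2$ resonance is $(4\pi/k_*^2)B_\gamma B_{\pi^0}$, where $k_*$ is the photon momentum in the resonance frame. With $k_*=0.259\,\GeV$, $B_\gamma=0.6\%$ and $B_{\pi^0}=2/3$~\cite{PDG}, it equals $290\,\mub$. We center a Lorentzian on the pole position $(1.21-0.05i)\,\GeV$~\cite{PDG} and use a constant at higher mass:
\begin{align}
 \sigma_{\gamma p}(W)=
 \begin{cases}
 290\,\mub\,\big/\big[1+(W-1.21)^2/0.05^2\big]\,, & W<1.36\,,\\
 25\,\mub\,, & 1.36<W<1.68\,.
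 \end{cases}
\end{align}
The constant is at the low end of the values measured in that range~\cite{pidata}. We keep the same angular shape there. This is a rougher approximation, and it affects about a quarter of the result for $\xi>0.05$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & & & & \multicolumn{2}{c|}{$\xi>0.1$} & \multicolumn{2}{c|}{$\xi>0.05$}\\
$W$ [GeV] & $\Delta\ln\nu$ & $\sigma_{\gamma p}$ [$\mub$] & $c_-$ & $c_+$ & $A$ & $c_+$ & $A$\\ \hline\hline
1.18--1.21 & 0.131 & 266 & 0.554 & 0.603 & 0.024 & 0.910 & 0.150\\
1.21--1.24 & 0.119 & 266 & 0.433 & 0.620 & 0.097 & 0.894 & 0.209\\
1.24--1.27 & 0.108 & 160 & 0.354 & 0.634 & 0.149 & 0.885 & 0.251\\
1.27--1.30 & 0.100 & 89 & 0.295 & 0.647 & 0.189 & 0.880 & 0.284\\
1.30--1.33 & 0.093 & 54 & 0.246 & 0.659 & 0.224 & 0.877 & 0.312\\
1.33--1.36 & 0.087 & 35 & 0.205 & 0.669 & 0.254 & 0.876 & 0.336\\
1.36--1.52 & 0.389 & 25 & 0.101 & 0.694 & 0.329 & 0.875 & 0.400\\
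1.52--1.68 & 0.306 & 25 & $-0.032$ & 0.722 & 0.424 & 0.878 & 0.484\\ \hline
\end{tabular}
\caption{Cross section and acceptance for $\gamma p\to\pi^0p$, evaluated at the bin centers.}
\label{tab:delta}
\end{table}

Tbl.~\ref{tab:delta} gives $\sum\sigma_{\gamma p}A\,\Delta\ln\nu=16.5\,\mub$ for $\xi>0.1$ and $28.9\,\mub$ for $\xi>0.05$. We count only $Q<0.1\,\GeV$, where real-photon kinematics applies. Then $\Lambda$ runs from $24.2$ to $21.9$ across the bins, and both weighted means slightly exceed $23$. Multiplying by $23\,\alpha/\pi$ gives Eq.~\eqref{eq:pi0}. The omitted regions of larger $Q$ and $W$ can only add to it.

With $A=1$, the same sum gives $6\E{9}\,\fb$. This is nine times the total $\pi^0$ cross section of Ref.~\cite{MPE}, which confirms that the resonance contribution is absent there.

\subsection{Diffractive selection}

\textbf{Inputs.}
Tbl.~II of Ref.~\cite{STZ} lists $\sigma_{\gamma p}=(16,1.9,0.5)\,\mub$ for $(\rho^0,\omega,\phi)$ at $\nu=13\,\GeV^2$, and $(9,0.8,0.7)\,\mub$ at $\nu=141\,\GeV^2$. These points span the central part of our range in $\ln\nu$. We use their geometric means, $\bar\sigma=(12,1.2,0.6)\,\mub$.

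We take $d\sigma/d\tau\propto e^{-b\tau}$ with the HERA slopes $b\simeq(10,10,7.3)\,\GeV^{-2}$~\cite{slopes}. The slopes are smaller at our energies, so this choice understates the acceptance. By Eq.~\eqref{eq:kin}, the cut $p_{T,p'}>0.2\,\GeV$ means $\tau>\tau_0$, where $\tau_0$ lies between $0.040$ and $0.054\,\GeV^2$ and averages $0.043\,\GeV^2$. The proton acceptance is then $a_p=e^{-b\tau_0}=(0.65,0.65,0.73)$. The cut $\xi<0.1$ means
\begin{align}
 y>y_0=\frac{10\,(M^2+\tau)}{s}\,,
\end{align}
which we evaluate at the mean value $\tau=\tau_0+1/b$.

\textbf{Optimal setup.}
Here $s=820\,\GeV^2$ and $E_\miss=41\xi+5y$. At fixed $\tau$ the product $\xi y$ is fixed, so $E_\miss$ is largest at $\xi=0.1$ or at $y=1$. It does not exceed $5.1\,\GeV$. Signal events with $p_T^\miss>0.2\,\GeV$ therefore pass Eq.~\eqref{eq:contain} automatically.

Let $\ell=\ln(1/y_0)$ and $L=\ln(M^2/m_e^2)-1$. Integrating Eq.~\eqref{eq:epa} and dropping terms that vanish with $y_0$, we find
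\begin{align}
 F\equiv\int_{y_0}^1\frac{dy}{y}\Lambda(y)
 =L\Big(\ell-\frac34\Big)+\ell^2-\ell-\frac18-\frac{\pi^2}{6}\,.
 \label{eq:F}
\end{align}
For $\rho^0$ and $\omega$, $(\ell,L,F)=(4.71,13.65,70)$. For $\phi$, they are $(4.21,14.20,61)$.

The cut on $p_T^\miss$ removes photon transverse momenta $\mathbf q_T$ in a disc of radius $p_0=0.2\,\GeV$ around $\mathbf p_{T,p'}$. This lowers the logarithm by at most
\begin{align}
 \int_{\rm disc}\frac{d^2q_T}{\pi q_T^2}=-\ln\Big(1-\frac{p_0^2}{p_{T,p'}^2}\Big)\,.
\end{align}
Its average over $p_{T,p'}$ is $\gamma_E+\ln u+e^uE_1(u)\le0.71$, where $u=bp_0^2$ and $E_1$ is the exponential integral. Since the mean logarithm is about $18$, we apply a factor $0.95$. The product $0.95\,(\alpha/\pi)F\bar\sigma a_p$ gives the first line of Eq.~\eqref{eq:vector}.

As a check, we remove the cuts and lower $y_0$ to the production threshold. This gives total cross sections of $2.8\E{9}$, $2.8\E{8}$ and $1.3\E{8}\,\fb$. Ref.~\cite{MPE} finds $5.4\E{9}$, $5.2\E{8}$ and $1.2\E{8}\,\fb$. The $\phi$ values agree. Ours are lower for $\rho^0$ and $\omega$, as expected when the low-energy enhancement is omitted. The gain is thus not due to a larger normalization.

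\textbf{Baseline setup.}
Here $s=4000\,\GeV^2$, and the electron enters the central detector if $q_T>Q_c=s_0E_e=0.37\,\GeV$. Eq.~\eqref{eq:Lc} gives $\Lambda_c=0.88$ for $\rho^0,\omega$ and $1.28$ for $\phi$. The $y$ integral up to $0.2$ is $F_0=\ln(0.2/y_0)-0.19$, which equals $4.5$ and $4.0$.

Signal events have $E_\miss\lesssim10\,\GeV$, so the threshold on $p_T^\miss$ is at most $Q_c$. An event fails only if $\mathbf p_{T,p'}$ lies within this distance of $\mathbf q_T$. For a uniform relative azimuth, the probability is at most $\arcsin(Q_c/q_T)/\pi$. Averaged with the integrand of Eq.~\eqref{eq:Lc}, this is $0.24$ for $\rho^0$ and less for $\phi$. The product $0.75\,(\alpha/\pi)F_0\Lambda_c\bar\sigma a_p$ gives the second line of Eq.~\eqref{eq:vector}.

\subsection{Proton-only selection}

We normalize to the Optimal MPE cross sections of Ref.~\cite{MPE}, which use the same beams. They are $(19,\,3.1,\,0.82,\,68,\,8.1,\,0.85)\E{7}\,\fb$ for $(\pi^0,\eta,\eta',\rho^0,\omega,\phi)$. Two factors reduce them.

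First, the electron must stay in the beam pipe, $Q<0.183\,\GeV$. At a typical $\nu=5\,\GeV^2$ this range has $\Lambda=21$, while larger virtualities add $\Lambda_c\simeq2$. This gives a factor $0.9$.

Second, the lower limit on $p_{T,p'}$ rises from $1.50\,\xi$ to that of Eq.~\eqref{eq:ponly}. The upper limit, set by $\eta_{p'}>4.5$, stays at $0.911(1-\xi)$. Through Eq.~\eqref{eq:kin}, these three limits correspond to $\tau_1$, $\tau_2$ and $\tau_3$:
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$\xi$ & 0.10 & 0.15 & 0.20 & 0.25 & 0.30 & 0.35\\ \hline
$\tau_1$ & 0.035 & 0.083 & 0.157 & 0.261 & 0.403 & 0.590\\
$\tau_2$ & 0.133 & 0.219 & 0.336 & 0.489 & 0.686 & $>\tau_3$\\
$\tau_3$ & 0.757 & 0.729 & 0.708 & 0.696 & 0.694 & 0.705\\ \hline
\end{tabular}
\end{center}
Both windows are closed at $\xi=0.4$. If $d\sigma_{\gamma p}/d\tau\propto\nu^{-n}$, Eq.~\eqref{eq:kin} makes the event distribution proportional to $\xi^{n-1}d\xi$. We approximate its dependence on $\tau$ by $e^{-b\tau}$. The retained fraction is then
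\begin{align}
 R(n,b)=\frac{\int d\xi\,\xi^{n-1}\,(e^{-b\tau_2}-e^{-b\tau_3})_+}{\int d\xi\,\xi^{n-1}\,(e^{-b\tau_1}-e^{-b\tau_3})_+}\,,
\end{align}
where $(\,)_+$ denotes the positive part. Simpson's rule on the grid above gives
\begin{align}
 R(0,b)=(0.59,\,0.46,\,0.34)\,,\qquad R(2,b)=(0.45,\,0.37,\,0.28)
\end{align}
for $b=(2,5,8)\,\GeV^{-2}$. The range $0\le n\le2$ runs from Pomeron to pion exchange, and we assume that these shapes bracket the true ones. Then $0.25\le0.9R\le0.53$, which leads to Eq.~\eqref{eq:quarter}.

\section{Background estimates}
\label{app:bg}

\subsection{Neutrino final states}

For the $J/\psi$ in the Optimal Diffractive sample, $y_0=0.12$ and $10<W<29\,\GeV$. Keeping the terms of order $y_0$ omitted in Eq.~\eqref{eq:F}, we find $F\simeq26$. The photoproduction cross section is $15\,\nb$ at $W=12\,\GeV$~\cite{STZ} and rises with $W$, so we take $\bar\sigma=20\,\nb$. A slope $b\simeq4\,\GeV^{-2}$ gives an acceptance of about $0.8$. The result is $1\,\nb$, which corresponds to $10^8$ mesons and $2.7$ decays to neutrinos.

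The MPE window covers $5<W<10\,\GeV$. With $\bar\sigma\simeq5\,\nb$, $(\alpha/\pi)F\simeq0.065$ and an acceptance near one half, it adds $0.4$ events. The SM branching fractions $1.7\E{-11}$ for $\phi$ and $2.4\E{-13}$ for $\rho^0$~\cite{STZ} add $0.2$. The continuum gives only $0.03$~\cite{MPE}. The sum is Eq.~\eqref{eq:floor}.

We assign this full number to the Resonance sample too, although it contains only part of these events. A classical Poisson limit at $95\%$ CL for three observed events would replace $3.6$ by $4.5$ signal events. This would weaken our Optimal entries by $25\%$.

\subsection{Veto leakage}

We consider the same classes of processes as Ref.~\cite{MPE}. A single photon is missed with probability $2\E{-3}$ and a charged-pion pair with $2.5\E{-5}$. In that work, all other channels together amount to $15\%$ of the $\rho^0$ leakage, and we keep this ratio. We normalize Compton scattering to the optical theorem,
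\begin{align}
 \frac{d\sigma}{d\tau}\Big|_{\tau=0}\simeq\frac{\sigma_{\rm tot}^2}{16\pi}\,,
\end{align}
so that it includes the hadronic structure of the proton.

\textbf{Proton-only selection.}
The total photoabsorption cross section is about $280$, $150$ and $125\,\mub$ at $\nu=1.4$, $3$ and $8\,\GeV^2$~\cite{PDG}. The forward Compton cross sections are then $4.0$, $1.1$ and $0.8\,\mub/\GeV^2$. We use the model
\begin{align}
 \frac{d\sigma}{d\tau}=\frac{6\,\mub}{\nu}\,e^{-4\tau}\,,
\end{align}
which gives $4.3$, $2.0$ and $0.75\,\mub/\GeV^2$ at these points. Its slope is about half the high-energy value of $7.8\,\GeV^{-2}$~\cite{Boyarski}. With $\nu=\tau/\xi$ and $\Lambda=23$,
\begin{align}
 \sigma_\gamma=\frac{\alpha}{\pi}\Lambda\times6\,\mub\int d\xi\,\big[E_1(4\tau_2)-E_1(4\tau_3)\big]_+\simeq10\,\nb\,,
\end{align}
where the integral equals $0.032$. The photon leakage is thus $2\E{4}\,\fb$.

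For the $\rho^0$, $b\ge5\,\GeV^{-2}$ implies $0.9R\le0.41$. Its leakage is at most $7\E{3}\,\fb$, or $8\E{3}\,\fb$ with the other channels.

Elastic scattering is a new background here. Its cross section is about $1\,\mub$ for $p_{T,p'}>0.33\,\GeV$. Eq.~\eqref{eq:ponly} puts the electron in the central detector, where it must be missed. The proton energy must also be measured $10\%$ too low, which has Gaussian probability $4\E{-4}$. This leaves $8\E{2}\,\fb$. The total for this selection is $3\E{4}\,\fb$.

\textbf{Diffractive selection, Baseline setup.}
For backgrounds we omit the factor $0.75$ that we applied to the signal. The $\rho^0$ and the other channels then give $2.1\E{3}\,\fb$.

For Compton scattering, $\sigma_{\rm tot}=120\,\mub$ and $b=7.8\,\GeV^{-2}$ give $0.1\,\mub$. We raise this to $\bar\sigma=0.15\,\mub$ to allow for the low-energy end. We also use the slower falloff $(1+Q^2/m_\rho^2)^{-1}$, for which $\Lambda_c=1.7$. With $F_0=6.0$ and $a_p=0.72$, the cross section is $2.5\,\nb$ and the leakage is $5.1\E{3}\,\fb$.

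The electron can also radiate in elastic scattering. Let $\mathbf k$ be the photon transverse momentum and $\boldsymbol\Delta$ the momentum transfer. At small $y$,
\begin{align}
 d\sigma=\frac{4\pi\alpha^2G^2(\Delta^2)}{\Delta^4}\,d\Delta^2\times
 \frac{\alpha}{\pi^2}\,\frac{y\,\Delta^2\,dy\,d^2k}{k^2(\mathbf k-y\boldsymbol\Delta)^2}\,,
\end{align}
where $G^2=(G_E^2+rG_M^2)/(1+r)$ and $r=\Delta^2/4m^2$. Our cuts select mostly $y\Delta\ll k$. Dipole form factors give $\int_{p_0^2}G^2\,d\Delta^2/\Delta^2=1.6$. Hence $\sigma\simeq1.6\times2\alpha^3y_{\max}^2/p_0^2=0.5\,\nb$, even before the electron acceptance is applied. The leakage is $1\E{3}\,\fb$, and its growth with $y_{\max}^2$ motivates the cut $y<0.2$.

The total for this selection is $8\E{3}\,\fb$. In Tbl.~\ref{tab:results}, we combine the independent MPE and Diffractive sensitivities with leakage by adding their inverse squares.

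\subsection{Instrumental effects}

We cannot calculate instrumental backgrounds, but we can state how small they must be. The entries with leakage degrade by less than $\sqrt2$ if these backgrounds stay below the totals above.

For the Diffractive selection, the elastic cross section with a central electron is about $0.7\,\mub$. The probability of a false transverse imbalance above $0.2\,\GeV$ must therefore be below $10^{-5}$. Accidental $e'p'$ coincidences must likewise stay below $8\E{3}\,\fb$.

The Proton-only selection has no coincidence with which to reject beam-gas and halo protons. Their rate must stay below the equivalent of $3\E{4}\,\fb$. The selected protons have polar angles above $9\,$mrad, so they are measured in the tracker next to the interaction point~\cite{DVCS}, which provides pointing and timing. Non-colliding bunches would supply a control sample.

\section{ALP-induced meson decays}
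\label{app:alp}

For an ALP with coupling $g_{a\chi}$ to a massless dark fermion $\chi$, Ref.~\cite{MPE} gives
\begin{align}
 \BR(P\to\chi\bar\chi)=\frac{m_P}{8\pi\Gamma_P}
 \left(\frac{f_\pi\,g_{a\chi}}{f_a}\,\frac{\mu_P^2}{m_a^2-m_P^2}\right)^2
 \equiv\frac{g_{a\chi}^2}{f_a^2}\frac{C_P}{(m_a^2-m_P^2)^2}\,.
\end{align}
Here $\mu_\pi^2=\delta_Im_\pi^2$, $\mu_\eta^2=(2/\sqrt6)(m_\eta^2-m_\pi^2)$ and $\mu_{\eta'}^2=(4/\sqrt3)(m_\eta^2-m_\pi^2)$. With $f_\pi=92\,$MeV and $\delta_I=0.36$, we obtain $C_P=(0.25,\,7.5,\,0.73)\,\GeV^6$ for $(\pi^0,\eta,\eta')$. If $N_P$ mesons are selected and $N_{\rm lim}$ signal events are required, the reach is
\begin{align}
 f_a=g_{a\chi}\left[\frac{1}{N_{\rm lim}}\sum_P\frac{N_PC_P}{(m_a^2-m_P^2)^2}\right]^{1/2}.
\end{align}
We neglect direct ALP production, which only adds signal. For the Resonance selection we take $N_{\rm lim}=3.6$ and keep the MPE yields of $\eta$ and $\eta'$. In all other cases $N_{\rm lim}=3$. For $g_{a\chi}=1$ and a perfect veto, the reach in $f_a$ (in GeV) is:
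\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Planned detector} & \multicolumn{2}{c|}{Optimal setup}\\
$m_a$ [GeV] & MPE & Proton-only & MPE & Resonance\\ \hline\hline
0.3 & $6.8\E{4}$ & $3.5\E{5}$ & $7.0\E{5}$ & $1.5\E{6}$\\
1.5 & $5.2\E{3}$ & $2.5\E{4}$ & $5.0\E{4}$ & $6.2\E{4}$\\ \hline
\end{tabular}
\end{center}

\end{document}
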